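\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A SHORT PROOF OF THE MEAN ERGODIC THEOREM IN THE CALKIN ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Boedihardjo and Johnson on the convergence of Ces\`aro means modulo compact operators. The proof works in every real or complex Banach space, so their approximation hypothesis can be dropped.
\end{abstract}

\maketitle

\section{Introduction}
For a bounded operator $T$ on a real or complex Banach space $X$, the Ces\`aro means of $T$ are
\[M_{n}(T):=\frac{1}{n+1}\sum_{k=0}^{n}T^{k},\quad n\geq 1.\]
Their convergence in the operator algebra $B(X)$ is described by the uniform ergodic theorem. In the form below, it is due to Dunford \cite{Dunford} for $m=2$ and complex scalars, to Lin \cite{Lin} for $m=1$, and to Mbekhta and Zem\'anek \cite{MZ} in general.

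\begin{theorem}\label{thm:uet}
If $\|T^{n}\|/n\to 0$ and $m\geq 1$, then norm convergence of $(M_{n}(T))_{n}$ is equivalent to closedness of the range of $(I-T)^{m}$.
\end{theorem}

Boedihardjo and Johnson \cite{BJ} found a counterpart modulo the ideal $K(X)$ of compact operators. We write $\dot{T}$ for the class of $T$ in the Calkin algebra $B(X)/K(X)$ and $\|T\|_{e}$ for the norm of this class. Following \cite{BJ}, call $M\subset X$ an {\it essentially maximal} subspace on which an operator $A$ is compact if $A_{|M}$ is compact and $M$ has finite codimension in every larger subspace on which $A$ is compact. We take all subspaces to be closed. This loses nothing, because compactness of a restriction passes to the closure. The space $X$ has the {\it bounded compact approximation property} (BCAP) if its identity is the strong limit of a bounded net in $K(X)$.

\begin{theorem}[{\cite[Theorem 1.3]{BJ}}]\label{thm:bj}
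If $X$ has the BCAP, $\|T^{n}\|_{e}/n\to 0$ and $m\geq 1$, then $(M_{n}(\dot{T}))_{n}$ converges in $B(X)/K(X)$ exactly when $X$ has an essentially maximal subspace on which $(I-T)^{m}$ is compact.
\end{theorem}

The proof in \cite{BJ} represents the Calkin algebra on a subspace of an ultrapower of $X^{*}$. It uses the BCAP to bound this representation from below, transfers a closed range property to the ultrapower, and applies Theorem \ref{thm:uet} there. The other implication is proved separately, by lifting an idempotent. Later, Chen \cite{Chen} characterized the BCAP itself by Calkin representations. For complex spaces, Berkani and \v{Z}ivkovi\'c-Zlatanovi\'c \cite{BZ} gave a different criterion for the convergence of $(M_{n}(\dot{T}))_{n}$, in terms of B-Fredholm operators. It needs no approximation property, but it does not concern essentially maximal subspaces.

We prove the following theorem, which contains Theorem \ref{thm:bj}.

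\begin{theorem}\label{thm:main}
Let $X$ be any real or complex Banach space, let $m\geq 1$, and let $T\in B(X)$ satisfy $\|T^{n}\|_{e}/n\to 0$. The following are equivalent.
\begin{enumerate}
\item $(M_{n}(\dot{T}))_{n}$ converges in the norm of $B(X)/K(X)$.
\item $X$ has an essentially maximal subspace on which $(I-T)^{m}$ is compact.
\item There is a projection $P\in B(X)$ commuting with $T$ such that $I-T$ is compact on $PX$ and invertible on $\ker P$.
\end{enumerate}
\end{theorem}

The idea is to fix a single mean $E=M_{n}(T)$ and look at its powers. Under either (1) or (2), for large $n$ the measure of noncompactness of $(I-T)E^{k}$ decays geometrically in $k$. A Riesz projection of $E$ then gives (3), from which (1) and (2) are immediate. We use no ultrapowers, no representation of the Calkin algebra, no lifting of idempotents and no form of Theorem \ref{thm:uet}.

One step is borrowed from \cite{BJ}: the first paragraph of the proof of Proposition \ref{pro:ineq} is their closed range argument from \cite[Proposition 2.5]{BJ}, which we give in full. The inequality that we draw from it is a relative version of the Lebow--Schechter estimate for upper semi-Fredholm operators \cite{LS}. The splitting in Proposition \ref{pro:split} is a variant of the usual one for quasi-compact operators (cf.\ \cite{YK}), and decompositions close to (3) appear in \cite{BZ}. To our knowledge, the implication (2)$\Rightarrow$(1) without the BCAP is new.

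\section{Splitting by one Ces\`aro mean}
Let $B_{X}$ be the closed unit ball of $X$. The Hausdorff measure of noncompactness of $S\in B(X,Y)$ is
\[\chi(S):=\inf\{\varepsilon>0: S(B_{X})\subset F+\varepsilon B_{Y}\text{ for some finite }F\subset Y\}.\]
Allowing relatively compact sets $F$ does not change the infimum. Clearly $\chi$ is a seminorm that vanishes exactly on the compact operators, and $\chi(USV)\leq\|U\|\chi(S)\|V\|$. Also $\chi(S)\leq\|S\|_{e}$ for $S\in B(X)$. When $X$ is real, spectra are taken in its complexification, normed so that operator norms are preserved.

We need three classical facts. The first is due to Lindenstrauss \cite{Lindenstrauss}, the second to Kato (see \cite[Proposition 2.c.4]{LT}), and the third to Nussbaum \cite{Nussbaum} and Lebow and Schechter \cite{LS}. Each has a standard proof of a few lines, which we recall for completeness.

\begin{lemma}\label{lem:classical}
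Let $X$, $Y$ and $Z$ be Banach spaces.
\begin{enumerate}
\item[(a)] A compact operator from a subspace $M\subset X$ into $\ell_{\infty}(\Gamma)$ has a compact extension to $X$.
\item[(b)] An injective operator $R\in B(Z,Y)$ whose range is not closed is compact on some infinite dimensional subspace.
\item[(c)] If $W\in B(X)$ and $\chi(W)<\rho$, then $\sigma(W)\cap\{|z|\geq\rho\}$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The coordinates of the operator form a relatively compact subset of $M^{*}$, so they lie in the closed convex hull of a null sequence. Extend the terms of this sequence to $X$ with the same norms. The closed convex hull of the extensions is compact and contains an extension $h_{\gamma}$ of each coordinate. Then $x\mapsto(h_{\gamma}(x))_{\gamma\in\Gamma}$ is a compact extension.

(b) $R$ is not bounded below on any subspace of finite codimension. So we can choose inductively norm one $z_{j}\in Z$ and $f_{j}\in Z^{*}$ with $\|Rz_{j}\|\leq 4^{-j}$, $f_{j}(z_{j})=1$, and $f_{i}(z_{j})=0$ for $i<j$. For a finite sum $z=\sum c_{j}z_{j}$, applying $f_{j}$ gives $|c_{j}|\leq\|z\|+\sum_{i<j}|c_{i}|$, whence $|c_{j}|\leq 2^{j-1}\|z\|$. Thus the $z_{j}$ are independent, and on their closed span $R$ is a norm convergent sum of rank one operators.

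(c) Choose $\varepsilon<\rho$ and a subspace $F$ of finite dimension $d$ with $W(B_{X})\subset F+\varepsilon B_{X}$. By induction, $W^{j}(B_{X})\subset F_{j}+\varepsilon^{j}B_{X}$, where $F_{j}=F+WF+\dots+W^{j-1}F$. Auerbach's lemma gives a projection $Q_{j}$ onto $F_{j}$ of norm at most $jd$, so $\|W^{j}-Q_{j}W^{j}\|\leq(1+jd)\varepsilon^{j}<\rho^{j}$ for large $j$. Since $Q_{j}W^{j}$ has finite rank, Fredholm theory shows that $\sigma(W^{j})\cap\{|z|\geq\rho^{j}\}$ is finite.
\end{proof}

Essential maximality enters through the following inequality.

\begin{proposition}\label{pro:ineq}
Let $M$ be an essentially maximal subspace of $X$ on which $A\in B(X)$ is compact. There is a constant $C$ such that
\begin{equation}\label{eq:ineq}
\chi(SV)\leq C\chi(S)\chi(AV)
\end{equation}
whenever $S,V\in B(X)$ and $S$ is compact on $M$.
\end{proposition}
\begin{proof}
Embed $X$ isometrically in some $\ell_{\infty}(\Gamma)$. By Lemma \ref{lem:classical}(a), $A_{|M}$ has a compact extension $K:X\to\ell_{\infty}(\Gamma)$. Put $R=A-K$ and $N=\ker R\supset M$. As $R$ and $A$ are compact on the same subspaces, $\dim N/M<\infty$. For the same reason, the injective operator that $R$ induces on $X/N$ is compact on no infinite dimensional subspace, since the preimage of such a subspace would violate essential maximality. By Lemma \ref{lem:classical}(b), $R$ has closed range. Hence there is $c>0$ with $d(x,N)\leq c\|Rx\|$ for all $x\in X$.

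Let $\delta>\chi(AV)$. Since $KV$ is compact, $\chi(RV)<\delta$. So there is a finite set $F\subset B_{X}$ such that each $x\in B_{X}$ satisfies $\|RV(x-u)\|<2\delta$ for some $u\in F$. Then $d(Vx-Vu,N)<2c\delta$, and therefore
\[V(B_{X})\subset V(F)+tB_{N}+2c\delta B_{X},\qquad t=2\|V\|+2c\delta.\]
Now $S$ is compact on $N$, because $\dim N/M<\infty$. Applying $S$ to the inclusion, we find that $SV(B_{X})$ lies in the sum of a relatively compact set and $2c\delta S(B_{X})$. Thus $\chi(SV)\leq 2c\delta\chi(S)$, and \eqref{eq:ineq} holds with $C=2c$.
\end{proof}

\begin{proposition}\label{pro:split}
Let $A,G\in B(X)$ commute, put $E=I-GA$, and suppose that
\begin{equation}\label{eq:decay}
\chi(AE^{k})\leq 4^{-k}\|A\|,\quad k\geq 1.
\end{equation}
Then there is a projection $P\in B(X)$ commuting with $A$ such that $A$ is compact on $PX$ and invertible on $\ker P$.
\end{proposition}
\begin{proof}
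Since $(I-E)E^{k}=GAE^{k}$, we can fix $k$ with $\chi((I-E)E^{k})<3^{-k-1}$. On the annulus $\frac13\leq|z|\leq\frac23$ we have $|(1-z)z^{k}|\geq 3^{-k-1}$. By Lemma \ref{lem:classical}(c) and the spectral mapping theorem, only finitely many points of $\sigma(E)$ lie in this annulus. Choose $r\in(\frac13,\frac23)$ so that the circle $|z|=r$ misses $\sigma(E)$, and let
\[P=I-\frac{1}{2\pi i}\oint_{|z|=r}(zI-E)^{-1}\,dz\]
be the Riesz projection for the part of $\sigma(E)$ outside the circle. It commutes with $A$ and $G$. If $X$ is real, then $P$ commutes with complex conjugation by the symmetry of the circle, so it restricts to a projection on $X$.

On $\ker P$ the spectral radius of $E$ is less than $1$. So $I-E=GA=AG$ is invertible there, and hence so is $A$.

On $PX$ the operator $E$ has an inverse of spectral radius less than $3$. Put $D=(E_{|PX})^{-1}P$. Then $P=E^{j}D^{j}$ for all $j\geq 1$, and $\|D^{j}\|\leq 3^{j}$ for large $j$. For such $j$,
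\[\chi(AP)\leq\chi(AE^{j})\|D^{j}\|\leq(3/4)^{j}\|A\|.\]
Letting $j\to\infty$ shows that $AP$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $A=I-T$ and $M_{n}=M_{n}(T)$. We use two standard observations: $I-M_{n}=G_{n}A$ for a real polynomial $G_{n}$ in $T$, and
\begin{equation}\label{eq:small}
\|AM_{n}\|_{e}=\frac{\|I-T^{n+1}\|_{e}}{n+1}\to 0.
\end{equation}
By Proposition \ref{pro:split}, condition (3) holds as soon as some $E=M_{n}$ satisfies \eqref{eq:decay}.

``(1)$\Rightarrow$(3)'': Let $p=\lim_{n}\dot{M}_{n}$, and choose $E=M_{n}$ with $\|\dot{E}-p\|\leq\frac14$. By \eqref{eq:small}, $\dot{A}p=0$. Hence $\dot{A}\dot{E}^{k+1}=\dot{E}^{k}\dot{A}(\dot{E}-p)$, so $\|AE^{k+1}\|_{e}\leq\frac14\|AE^{k}\|_{e}$ for $k\geq 0$. This gives \eqref{eq:decay}.

``(2)$\Rightarrow$(3)'': Let $M$ be the subspace in (2). For $j\geq 1$, the operator $A^{j}-G_{n}A^{j+1}=A^{j}M_{n}$ tends to $0$ in the essential norm, by \eqref{eq:small}. So if $A^{j+1}$ is compact on $M$, then ${A^{j}}_{|M}$ is a norm limit of compact operators and is compact. Descending from $A^{m}$, we see that $A$ is compact on $M$. Since $A^{m}$ is compact wherever $A$ is, $M$ is essentially maximal for $A$ too.

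Take $C$ from Proposition \ref{pro:ineq} and use \eqref{eq:small} to choose $E=M_{n}$ with $C\chi(AE)\leq\frac14$. For $k\geq 0$, the operator $S=AE^{k}=E^{k}A$ is compact on $M$. So \eqref{eq:ineq} with $V=E$ yields $\chi(AE^{k+1})\leq\frac14\chi(AE^{k})$, and \eqref{eq:decay} follows.

``(3)$\Rightarrow$(1)'': We have $\dot{T}\dot{P}=\dot{P}$ and $I-P=AL$, where $L=(A_{|\ker P})^{-1}(I-P)$. By \eqref{eq:small}, $\dot{M}_{n}=\dot{P}+\dot{M}_{n}\dot{A}\dot{L}\to\dot{P}$.

``(3)$\Rightarrow$(2)'': The operator $A^{m}$ is compact on $PX$. Suppose it is compact on a subspace $M_{0}\supset PX$. Then $M_{0}=PX\oplus(M_{0}\cap\ker P)$. On the second summand $A^{m}$ is both compact and bounded below, so this summand is finite dimensional.
\end{proof}

{\bf Remark.} Under the BCAP, (2)$\Rightarrow$(1) does not even need spectral theory. With $M$ and $C$ as in the proof above, put $\varepsilon_{n}=C\chi(AM_{n})\to 0$ and $b_{n}=1+\chi(M_{n})$. Each $I-M_{k}$ is compact on $M$, and $M_{n}-M_{k}=(I-M_{k})M_{n}-(I-M_{n})M_{k}$. So \eqref{eq:ineq} gives
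\[\chi(M_{n}-M_{k})\leq\varepsilon_{n}b_{k}+\varepsilon_{k}b_{n}.\]
Fixing $k$ with $\varepsilon_{k}\leq\frac12$, we get $b_{n}\leq 2(1+\varepsilon_{n})b_{k}$. Thus $(b_{n})_{n}$ is bounded and $(M_{n})_{n}$ is Cauchy for $\chi$. If compact operators $S_{\alpha}$ of norm at most $\lambda$ converge strongly to $I$, then $\|S\|_{e}\leq\limsup_{\alpha}\|(I-S_{\alpha})S\|\leq(1+\lambda)\chi(S)$ for every $S\in B(X)$, as observed in \cite{LS}. Hence $(\dot{M}_{n})_{n}$ converges. For operators between general Banach spaces, $\chi$ and the essential norm need not be equivalent \cite{AT}. Proposition \ref{pro:split} avoids comparing them.

\end{document}
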